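# The rational torsion subgroup of $J^{\mathfrak p\mathfrak q}$ and the Jacquet–Langlands isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p\ne\mathfrak q$ be primes of $\mathbb F_q[T]$, and let $J^{\mathfrak p\mathfrak q}$ be the Jacobian of the modular curve of $\mathcal D$-elliptic sheaves of discriminant $\mathfrak p\mathfrak q$. We determine the $\ell$-primary rational torsion of $J^{\mathfrak p\mathfrak q}$ for every prime $\ell\nmid q(q^2-1)\gcd(|\mathfrak p|-1,|\mathfrak q|-1)$. We also show that the conjecture of Papikian and Wei on the kernel of the Jacquet–Langlands isogeny holds locally at every prime $\ell\nmid q(q^2-1)$.

## 1. Introduction

Let $N$ be a product of two distinct primes, and let $J^N$ be the Jacobian of the Shimura curve of discriminant $N$. Ribet proved that $J^N$ is isogenous over $\mathbb Q$ to the new quotient of $J_0(N)$. When one of the two primes is $2,3,5,7$ or $13$, Ogg [Og] predicted that some isogeny $J_0(N)^{\rm new}\to J^N$ has a specific cuspidal kernel. Klosin and Papikian confirmed the odd part of this prediction for $N=65$ [KP1], and showed that the prediction fails in general [KP2]. A related problem is to find the rational torsion subgroup of $J^N$, for which no cusps are available. Yoo [Yo1] gave conditions under which its $\ell$-part vanishes.

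We study both problems over function fields. Put $A=\mathbb F_q[T]$ and $F=\mathbb F_q(T)$. We identify a non-zero ideal $\mathfrak n$ of $A$ with its monic generator and write $|\mathfrak n|=\#(A/\mathfrak n)$. Fix distinct primes $\mathfrak p,\mathfrak q$ of $A$. Let $J_0$ be the Jacobian of the Drinfeld modular curve $X_0(\mathfrak p\mathfrak q)$, let $J^{\rm new}$ be its new quotient, and let $\overline{\mathcal C}\subset J^{\rm new}(F)$ be the image of the cuspidal divisor group.

Let $X^{\mathfrak p\mathfrak q}$ be the modular curve of $\mathcal D$-elliptic sheaves [LRS] for the quaternion algebra over $F$ ramified exactly at $\mathfrak p$ and $\mathfrak q$, and let $J=J^{\mathfrak p\mathfrak q}$ be its Jacobian. There is a Hecke-equivariant $F$-isogeny $J^{\rm new}\to J$; see [PW1, §1.1]. Its construction says nothing about its kernel.

**Conjecture 1.1** (Papikian–Wei [PW1, Conjecture 9.3]). *If $\deg\mathfrak p\le2$, there is an isogeny $J^{\rm new}\to J$ whose kernel is generated by cuspidal divisors.*

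The conjecture also prescribes the structure of the kernel. For example, it should be $\mathbb Z/(q^2+1)$ when the degrees are $(1,2)$, a case proposed earlier in [Pa1], and $(\mathbb Z/(q^2+1))^2$ when they are $(2,2)$. The closest earlier results are the following.

1. For degrees $(1,2)$, Papikian and Wei [PW1, Theorem 1.2] proved the conjecture under two hypotheses: an isomorphism between two integral Hecke modules, and the Gorenstein property at the Eisenstein primes dividing $q^2+1$. They checked both by computer in a number of cases with $q\le7$.
2. The rational torsion of $J_0(\mathfrak n)$ was found by Pál [Pá] for prime $\mathfrak n$. For square-free $\mathfrak n$, Papikian and Wei [PW2] found it away from $q(q-1)$. These arguments rest on cusps and Fourier expansions, which $X^{\mathfrak p\mathfrak q}$ lacks.

Our result is as follows. A subscript $\ell$ denotes the $\ell$-primary torsion subgroup.

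**Theorem 1.2** (Main Theorem). *Let $\ell\nmid q(q^2-1)$ be a prime.*

1. *If $\ell\nmid\gcd(|\mathfrak p|-1,|\mathfrak q|-1)$, then*
$$J(F)_\ell\cong\left(\frac{(A/\mathfrak p)^\times}{\langle\mathfrak q\rangle}\times\frac{(A/\mathfrak q)^\times}{\langle\mathfrak p\rangle}\right)_\ell,\qquad 
\overline{\mathcal C}_\ell\cong\frac{\mathbb Z_\ell}{(|\mathfrak p|+1)}\times\frac{\mathbb Z_\ell}{(|\mathfrak q|+1)}.$$
2. *Suppose that $\deg\mathfrak p\le2$. For every integer $N\geq 1$ prime to $q(q^2-1)$, there is a Hecke-equivariant $F$-isogeny $J^{\rm new}/\overline{\mathcal C}\to J$ of degree prime to $N$. In particular, some isogeny $J^{\rm new}\to J$ has kernel with $\ell$-part $\overline{\mathcal C}_\ell$.*

**Remark 1.3.** The extra hypothesis in (1) is automatic if $\gcd(\deg\mathfrak p,\deg\mathfrak q)\le2$. For $\deg\mathfrak p\le2$, the proof also shows that the new Hecke algebra is Gorenstein at every $\ell\nmid q(q^2-1)$. This establishes the second hypothesis of [PW1, Theorem 1.2] at all odd primes.

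Here is the plan of the proof. A Frobenius element at $\infty$ splits each Tate module into two Hecke modules of rank one. For $J_0$, Fourier expansions show that one of the two is free. The affine line has no non-trivial tame geometric covers, so the rest of the Galois action is controlled by the monodromy operators at $\mathfrak p$ and $\mathfrak q$. Their cokernels involve component groups of known order, and this determines the Tate module of $J^{\rm new}$. We pass to $J$ by comparing the character group of $J$ at $\mathfrak p$ with that of $J_0$ at $\mathfrak q$.

**Remark 1.4.** This comparison of character groups is due to Ribet [Ri1] over $\mathbb Q$. Its use at non-Eisenstein ideals goes back to Ribet [Ri2] and Helm [He]. Our matrix calculations follow the formalism of generalized matrix algebras [BC]. Galois-theoretic treatments of classical Eisenstein ideals are given in [CE] and [WWE]. The power residue condition implicit in (1) is analogous to the level-raising criterion of Ribet and Yoo [Yo2].

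**Remark 1.5.** We do not prove Conjecture 1.1 in full. The primes dividing $q(q^2-1)$ are excluded, and the isogeny in (2) may depend on $N$. Removing that dependence amounts to showing that a certain invertible Hecke module is free. Part (1) also leaves open the primes dividing both $|\mathfrak p|-1$ and $|\mathfrak q|-1$.

Section 2 concerns the Hecke algebra, and Section 3 the bad reduction of the two Jacobians. Section 4 describes Galois-stable lattices. The Main Theorem is proved in Section 5.

## 2. Harmonic cochains and the Hecke algebra

Fix a prime $\ell\nmid q(q^2-1)$; in particular, $\ell$ is odd. Let $G$ be the absolute Galois group of $F$, let $\chi$ be the $\ell$-adic cyclotomic character, and write $\mathrm{Ta}$ for the $\ell$-adic Tate module. For each place $v$, choose a decomposition group. In it, choose an arithmetic Frobenius $\varphi_v$ and an inertia element $\sigma_v$ generating the quotient $\mathbb Z_\ell(1)$ of inertia. The letter $\mathfrak r$ always denotes a prime of $A$ not dividing $\mathfrak p\mathfrak q$.

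Let $\mathbb T$ be the $\mathbb Z_\ell$-algebra acting on $\mathrm{Ta}(J_0)$ generated by the Hecke operators $T_{\mathfrak r}$ and the Atkin–Lehner involutions $W_{\mathfrak p},W_{\mathfrak q}$. We use the following standard facts; see [Dr], [GR], [LRS] and [PW1].

**(a)** The algebra $\mathbb T$ is reduced, and its elements are self-adjoint for the Weil pairing. The module $\mathrm{Ta}(J_0)\otimes\mathbb Q$ is free of rank two over $\mathbb T\otimes\mathbb Q$. Each field factor of $\mathbb T\otimes\mathbb Q$ comes from a newform of level $\mathfrak p$, $\mathfrak q$ or $\mathfrak p\mathfrak q$. The representation $\rho$ of $G$ is irreducible on each factor and unramified outside $\mathfrak p,\mathfrak q,\infty$. We have $\det\rho=\chi$ and $\operatorname{tr}\rho(\varphi_{\mathfrak r})=T_{\mathfrak r}$, so all traces lie in $\mathbb T$.

**(b)** For $v\in\{\mathfrak p,\mathfrak q,\infty\}$, inertia acts unipotently through $\mathbb Z_\ell(1)$. Put $N_v=\rho(\sigma_v)-1$. For $v\mid\mathfrak p\mathfrak q$, this operator is non-zero exactly on the factors whose level is divisible by $v$. On such a factor, $\varphi_v$ acts on the image of $N_v$ by $-W_v|v|$ and on its cokernel by $-W_v$. Hence
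$$N_v\,\rho(\varphi_v)=-W_vN_v. \tag{2.1}$$

**(c)** The variety $J_0$ has split toric reduction at $\infty$. The toric part of $\mathrm{Ta}(J_0)$ is $\operatorname{Hom}(\mathcal H_0,\mathbb Z_\ell(1))$, where $\mathcal H_0$ is the group of $\mathbb Z$-valued cuspidal harmonic cochains for $\Gamma_0(\mathfrak p\mathfrak q)$.

**(d)** Let $\mathrm{pr}$ be the projection onto the *new part*, that is, onto the factors of level $\mathfrak p\mathfrak q$. Then $\mathrm{Ta}(J^{\rm new})=\mathrm{pr}\,\mathrm{Ta}(J_0)$. Fix a Hecke-equivariant $F$-isogeny $\pi_0:J^{\rm new}\to J$, and use it to regard $\mathrm{Ta}(J)$ as a lattice in the new part. This lattice is $\mathbb T$-stable, because the Atkin–Lehner involutions of $X^{\mathfrak p\mathfrak q}$ induce $W_{\mathfrak p}$ and $W_{\mathfrak q}$ up to sign.

**Lemma 2.1.** *The $\mathbb T$-module $\operatorname{Hom}(\mathcal H_0,\mathbb Z_\ell)$ is free of rank one.*

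*Proof.* The module is faithful. By Nakayama's lemma, it suffices to show that the first Fourier coefficient $f\mapsto f^*(1)$ generates the dual of $\mathcal H_0\otimes\overline{\mathbb F}_\ell$. Otherwise there is a non-zero $\mathbb T$-eigenvector $f\in\mathcal H_0\otimes\overline{\mathbb F}_\ell$ with $f^*(1)=0$. All its Fourier coefficients of index prime to $\mathfrak p\mathfrak q$ then vanish.

By [PW2, §2.5], if an eigenvector of the Atkin–Lehner involutions has this property, then all its non-constant coefficients vanish. The constant coefficient vanishes by cuspidality. So $f=0$, a contradiction. ∎

For a maximal ideal $\mathfrak m$ of $\mathbb T$, put
$$H=\mathbb T_{\mathfrak m},\qquad I=(T_{\mathfrak r}-|\mathfrak r|-1)_{\mathfrak r}\subset H.$$
In $H$ we have $W_v=-\varepsilon_v$ with $\varepsilon_v=\pm1$. We call $\varepsilon=(\varepsilon_{\mathfrak p},\varepsilon_{\mathfrak q})$ the *sign* of $\mathfrak m$, and we call $\mathfrak m$ *Eisenstein* if $I\ne H$. There is at most one Eisenstein maximal ideal of each sign. Let $n_\varepsilon$ be the largest power of $\ell$ dividing $(1-\varepsilon_{\mathfrak p}|\mathfrak p|)(1-\varepsilon_{\mathfrak q}|\mathfrak q|)$.

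**Theorem 2.2** (Papikian–Wei [PW2, Theorem 1.3 and its proof]). *Let $\varepsilon\ne(-1,-1)$. On the eigenspace where $W_v=-\varepsilon_v$ for $v=\mathfrak p,\mathfrak q$, the following hold.*

1. *The group $J_0(F)_\ell$ is cuspidal and cyclic of order $n_\varepsilon$.*
2. *For every $k$, at most $n_\varepsilon$ cuspidal harmonic cochains with values in $\mathbb Z/\ell^k$ are killed by all $T_{\mathfrak r}-|\mathfrak r|-1$.*

The ring $H/I$ is a quotient of $\mathbb Z_\ell$, and it acts on the group in (1). By Lemma 2.1, $\operatorname{Hom}(H/I,\mathbb Z/\ell^k)$ embeds in the group in (2). Thus an Eisenstein maximal ideal of sign $\varepsilon\neq(-1,-1)$ exists exactly when $n_\varepsilon>1$, and then
$$H/I\cong\mathbb Z/n_\varepsilon. \tag{2.2}$$

## 3. Character groups and component groups

For a $G$-stable lattice $\Lambda$ and $v\mid\mathfrak p\mathfrak q$, put
$$X_v(\Lambda)=N_v\Lambda,\qquad X'_v(\Lambda)=\Lambda\cap N_v(\Lambda\otimes\mathbb Q),\qquad \Phi_v(\Lambda)=X'_v(\Lambda)/X_v(\Lambda).$$
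Suppose that $\Lambda$ is the Tate module of a semistable Jacobian. Then $X_v\subset X'_v$ is the $\ell$-adic character group at $v$, embedded in its dual by the monodromy pairing. The group $\Phi_v$ is the $\ell$-part of the component group [SGA7, Exposé IX]. We write $Z^\vee=\operatorname{Hom}(Z,\mathbb Z_\ell)$.

Let $\mathcal V$ and $\mathcal E$ be the sets of supersingular points of $X_0(1)$ and $X_0(\mathfrak p)$ in characteristic $\mathfrak q$. They are the class sets of a maximal order and of an Eichler order of level $\mathfrak p$ in the quaternion algebra ramified at $\mathfrak q$ and $\infty$. Each point $x$ has a weight $w_x=\#\mathrm{Aut}(x)/(q-1)\in\{1,q+1\}$. So the diagonal pairings $\langle x,x\rangle=w_x$ on $\mathbb Z_\ell[\mathcal V]$ and $\mathbb Z_\ell[\mathcal E]$ are perfect. The mass formula reads
$$\sum_{x\in\mathcal V}\frac1{w_x}=\frac{|\mathfrak q|-1}{q^2-1},\qquad\sum_{x\in\mathcal E}\frac1{w_x}=\frac{(|\mathfrak p|+1)(|\mathfrak q|-1)}{q^2-1}.$$

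Let $\alpha$ and $\beta=\alpha W_{\mathfrak p}$ be the degeneracy maps $\mathbb Z_\ell[\mathcal E]\to\mathbb Z_\ell[\mathcal V]$. Writing $\dagger$ for the adjoint, we have
$$\alpha\alpha^\dagger=\beta\beta^\dagger=|\mathfrak p|+1,\qquad \alpha\beta^\dagger=\beta\alpha^\dagger=T_{\mathfrak p}.$$

We use two descriptions of character groups. Both respect the operators $T_{\mathfrak r}$, and in both the monodromy pairing is the restriction of the diagonal pairing.

- The character groups of $J_0$ and $J_0(\mathfrak q)$ at $\mathfrak q$ are the degree-zero submodules $\mathbb Z_\ell[\mathcal E]^0$ and $\mathbb Z_\ell[\mathcal V]^0$. The first identification also respects $W_{\mathfrak p}$. See [Ge] and [PW1, §5].
- By Hausberger's uniformization ([Ha]; see also [Pa2, §4]), the dual graph of $X^{\mathfrak p\mathfrak q}$ at $\mathfrak p$ is the connected bipartite graph with vertex set $\mathcal V\sqcup\mathcal V$ and edge set $\mathcal E$. The edge $x$ has length $w_x$ and joins $\alpha(x)$ to $\beta(x)$. Hence the character group of $J$ at $\mathfrak p$ is $\ker\alpha\cap\ker\beta$.

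**Lemma 3.1.** *Let $\partial:U\to U'$ be a map with saturated image between $\mathbb Z_\ell$-lattices carrying perfect symmetric pairings, and put $Z=\ker\partial$. The cokernel of $Z\to Z^\vee$ is $\partial U/\partial\partial^\dagger U'$.*

*Proof.* We have $Z^\vee=U/Z^\perp$. Since the image of $\partial$ is saturated, $Z^\perp=\partial^\dagger U'$. The cokernel is therefore $U/(Z+\partial^\dagger U')$. ∎

**Proposition 3.2.** *Put $Y=X_{\mathfrak q}(\mathrm{Ta}\,J_0)$ and $Y'=X'_{\mathfrak q}(\mathrm{Ta}\,J_0)$, and let $Y^{\rm new}$ be the intersection of $Y$ with the new part.*

1. *The group $\Phi_{\mathfrak q}(\mathrm{Ta}\,J_0)$ is isomorphic to $\mathbb Z_\ell/(|\mathfrak p|+1)(|\mathfrak q|-1)$. It is killed by $W_{\mathfrak p}-1$ and by all $T_{\mathfrak r}-|\mathfrak r|-1$. The same holds with $\mathfrak p$ and $\mathfrak q$ exchanged.*
2. *As $\mathbb T$-modules, $X_{\mathfrak p}(\mathrm{Ta}\,J)\cong Y^{\rm new}$ and $\Phi_{\mathfrak p}(\mathrm{Ta}\,J)\cong\mathrm{pr}(Y')/Y^{\rm new}$. Moreover, $\mathrm{pr}(Y')\cong(Y^{\rm new})^\vee$.*
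3. *The parts of $\Phi_{\mathfrak p}(\mathrm{Ta}\,J)$ on which $W_{\mathfrak p}=1$ and $W_{\mathfrak p}=-1$ are, compatibly with the $T_{\mathfrak r}$,*
$$\frac{\mathbb Z_\ell[\mathcal V]}{(T_{\mathfrak p}+|\mathfrak p|+1)\,\mathbb Z_\ell[\mathcal V]}\qquad\text{and}\qquad\frac{\mathbb Z_\ell[\mathcal V]^0}{(T_{\mathfrak p}-|\mathfrak p|-1)\,\mathbb Z_\ell[\mathcal V]}.$$

*Proof.* For (1), apply Lemma 3.1 to the degree map on $\mathbb Z_\ell[\mathcal E]$.

For (2), note that $Y^{\rm new}=\ker\alpha\cap\ker\beta$. Its dual is $\mathrm{pr}(Y')$, because the old and new parts are orthogonal. By multiplicity one, the $T_{\mathfrak r}$ generate the new part of $\mathbb T\otimes\mathbb Q$, so these identifications are $\mathbb T$-linear.

For (3), apply Lemma 3.1 to $\partial=(\alpha,-\beta)$. By connectedness, its image is the submodule of $\mathbb Z_\ell[\mathcal V]^2$ of total degree zero. The eigenspaces $W_{\mathfrak p}=1$ and $W_{\mathfrak p}=-1$ map to the vectors $(x,-x)$ and $(x,x)$, respectively. On these vectors, $\partial\partial^\dagger$ acts by $|\mathfrak p|+1+T_{\mathfrak p}$ and $|\mathfrak p|+1-T_{\mathfrak p}$. ∎

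## 4. Galois-stable lattices

From now on, assume also that $\ell\nmid|\mathfrak p|-1$. Fix a maximal ideal $\mathfrak m$ of $\mathbb T$, and put
$$E=H\otimes\mathbb Q=E^{\rm new}\times E^{\rm old},\qquad R=\mathrm{pr}(H),\qquad L=\mathrm{Ta}(J_0)_{\mathfrak m},\qquad M=\mathrm{Ta}(J)_{\mathfrak m}.$$
We allow $E^{\rm new}=0$. The symbols $Y,Y',Y^{\rm new}$ now denote localizations at $\mathfrak m$. A *stable lattice* means a lattice stable under $H$ and $G$, either in $V=L\otimes\mathbb Q$ or in $\mathrm{pr}(V)$. For lattices in $\mathrm{pr}(V)$, the formulas below are read in $E^{\rm new}$.

By (c) and Lemma 2.1, we can identify $V$ with $E^2$ so that $\rho(\varphi_\infty)=\operatorname{diag}(q,1)$ and $L\cap(E\times0)=H$. We remain free to rescale the second basis vector. Since $q-1$ is a unit, each stable lattice $\Lambda$ is the direct sum of its intersections with the two axes. We write $\Lambda=(\Lambda^+,\Lambda^-)$, so that $L^+=H$.

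The Weil pairings of $J_0$ and $J$ make both axes isotropic, as one sees by applying $\varphi_\infty$. Hecke operators are self-adjoint for both pairings, since $T_{\mathfrak r}=\varphi_{\mathfrak r}+|\mathfrak r|\varphi_{\mathfrak r}^{-1}$. Hence
$$L^-\cong(L^+)^\vee,\qquad M^-\cong(M^+)^\vee. \tag{4.1}$$

Write $\rho=(\rho_{ij})$. Let $B,C\subset E$ be the $H$-modules spanned by the values of $\rho_{12}$ and $\rho_{21}$. They are finitely generated. The identities
$$\rho_{11}(g)=\frac{\operatorname{tr}\rho(\varphi_\infty g)-\operatorname{tr}\rho(g)}{q-1},\qquad\rho_{12}(g)\rho_{21}(h)=\rho_{11}(gh)-\rho_{11}(g)\rho_{11}(h) \tag{4.2}$$
show that $\rho_{11}$ and $\rho_{22}$ take values in $H$, and that $BC\subset H$. Every stable lattice satisfies
$$B\Lambda^-\subset\Lambda^+,\qquad C\Lambda^+\subset\Lambda^-.$$
For $v\mid\mathfrak p\mathfrak q$, write
$$N_v=\begin{pmatrix}a_v&b_v\\c_v&-a_v\end{pmatrix},\qquad a_v^2+b_vc_v=0.$$

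**Lemma 4.1.** *We have $I=(a_{\mathfrak p},a_{\mathfrak q})+BC$. If $\mathfrak m$ is Eisenstein, then $B=Hb_{\mathfrak p}+Hb_{\mathfrak q}$ and $C=Hc_{\mathfrak p}+Hc_{\mathfrak q}$. Otherwise $BC=H$.*

*Proof.* Let $G^{\rm geo}\subset G$ be the subgroup fixing $\overline{\mathbb F}_q$. A connected étale cover of the affine line over $\overline{\mathbb F}_q$ that is tame at $\infty$ is trivial. So $\rho(G^{\rm geo})$ is topologically generated by the $\rho(G)$-conjugates of $\rho(\sigma_{\mathfrak p})$ and $\rho(\sigma_{\mathfrak q})$. Also, $\varphi_\infty$ topologically generates $G/G^{\rm geo}$.

By Chebotarev's theorem, $I$ is generated by the values of $\operatorname{tr}\rho-\chi-1$. So (4.2) gives $\rho_{11}\equiv\chi$ and $\rho_{22}\equiv1$ modulo $I$, and it follows that $I\supset(a_{\mathfrak p},a_{\mathfrak q})+BC$. Conversely, modulo the latter ideal, $\rho_{11}$ and $\rho_{22}$ are characters killing $\sigma_{\mathfrak p}$ and $\sigma_{\mathfrak q}$. Evaluating at $\varphi_\infty$ shows that they are $\chi$ and $1$. This proves the formula for $I$. Since $a_v^2\in BC$, it follows that $\mathfrak m$ is Eisenstein exactly when $BC\neq H$.

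Let $\mathfrak m$ be Eisenstein. Modulo $Hb_{\mathfrak p}+Hb_{\mathfrak q}+\mathfrak mB$, we have
$$\rho_{12}(gh)=\chi(g)\rho_{12}(h)+\rho_{12}(g).$$
This cocycle restricts to a $G$-equivariant homomorphism on $G^{\rm geo}$, and it kills $\sigma_{\mathfrak p}$, $\sigma_{\mathfrak q}$ and $\varphi_\infty$. It is therefore zero, and Nakayama's lemma gives the formula for $B$. The same argument applies to $C$. ∎

**Lemma 4.2.** *For a stable lattice $\Lambda$,*
$$\big((\Lambda\otimes\mathbb Q)/\Lambda\big)^G=\{y:\ By\subset\Lambda^+,\ Iy\subset\Lambda^-\}/\Lambda^-.$$

*Proof.* A class fixed by $\varphi_\infty$ is represented by some $(0,y)$. It is fixed by $G$ exactly when $By\subset\Lambda^+$ and $(\rho_{22}(g)-1)y\in\Lambda^-$ for all $g$. The first condition implies $BCy\subset\Lambda^-$. Since $\det\rho=\chi$, the ideal $I$ is generated by $BC$ and the elements $\rho_{22}(g)-1$. ∎

**Lemma 4.3.** *Let $\mathfrak m$ be Eisenstein, and let $\Lambda$ be a stable lattice.*

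1. *If $\varepsilon_{\mathfrak p}=1$, there is $t\in C$ such that $N_{\mathfrak p}(x,y)=b_{\mathfrak p}(y-tx)\cdot(1,t)$. Consequently $a_{\mathfrak p}\in BC$, $c_{\mathfrak p}\in\mathfrak mC$, and*
$$X_{\mathfrak p}(\Lambda)\cong b_{\mathfrak p}\Lambda^-,\qquad\Phi_{\mathfrak p}(\Lambda)\cong(\Lambda^+\cap b_{\mathfrak p}E)/b_{\mathfrak p}\Lambda^-.$$
2. *If $v\mid\mathfrak p\mathfrak q$ and $\varepsilon_v=-1$, there is $s\in B$ such that $N_v(x,y)=c_v(x-sy)\cdot(s,1)$. Consequently $a_v\in BC$, $b_v\in\mathfrak mB$, and*
$$X_v(\Lambda)\cong c_v\Lambda^+,\qquad\Phi_v(\Lambda)\cong(\Lambda^-\cap c_vE)/c_v\Lambda^+.$$
3. *The sign $(-1,-1)$ does not occur.*

*Proof.* By (2.1), $N_v(\rho(\varphi_v)-\varepsilon_v)=0$.

In (1), the element $\rho_{11}(\varphi_{\mathfrak p})-1\equiv|\mathfrak p|-1$ is a unit. The first column of the relation shows that $N_{\mathfrak p}$ kills $(1,t)$, where $t=\rho_{21}(\varphi_{\mathfrak p})/(\rho_{11}(\varphi_{\mathfrak p})-1)$.

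In (2), the element $\rho_{22}(\varphi_v)+1\equiv2$ is a unit. The second column shows that $N_v$ kills $(s,1)$, where $s=\rho_{12}(\varphi_v)/(\rho_{22}(\varphi_v)+1)$.

This gives both formulas for $N_v$. The consequences follow from $BC\subset\mathfrak m$, $t\Lambda^+\subset\Lambda^-$ and $s\Lambda^-\subset\Lambda^+$. For the sign $(-1,-1)$, Lemma 4.1 would give $B=\mathfrak mB$. Then $B=0$, contrary to irreducibility. ∎

For Eisenstein $\mathfrak m$ we obtain two normal forms. Put $a=a_{\mathfrak q}$.

**Normal form for $\varepsilon_{\mathfrak p}=1$.** Here $C=Hc_{\mathfrak q}$, and $c_{\mathfrak q}\in E^\times$ by irreducibility. Rescale so that $c_{\mathfrak q}=1$, and put $b=b_{\mathfrak p}$. Then
$$N_{\mathfrak q}(x,y)=(x-ay)\cdot(a,1),\qquad C=H,\qquad B=(b,a^2),\qquad I=(a,b).$$
Every factor of $E$ is ramified at $\mathfrak q$, so $E^{\rm new}=bE$. Each stable lattice has $\Lambda^+\subset\Lambda^-$, and the second coordinate identifies
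$$X_{\mathfrak q}(\Lambda)=\Lambda^++a\Lambda^-,\qquad X'_{\mathfrak q}(\Lambda)=\{y\in\Lambda^-:ay\in\Lambda^+\}. \tag{4.3}$$

**Normal form for $\varepsilon_{\mathfrak p}=-1$.** Here $B=Hb_{\mathfrak q}$. Rescale so that $b_{\mathfrak q}=1$, and put $c=c_{\mathfrak p}$. Then
$$N_{\mathfrak q}(x,y)=(ax+y)\cdot(1,-a),\qquad B=H,\qquad C=(c,a^2),\qquad I=(a,c),$$
and $E^{\rm new}=cE$. Each stable lattice has $\Lambda^-\subset\Lambda^+$, and the first coordinate identifies
$$X_{\mathfrak q}(\Lambda)=a\Lambda^++\Lambda^-,\qquad X'_{\mathfrak q}(\Lambda)=\{x\in\Lambda^+:ax\in\Lambda^-\}. \tag{4.4}$$

## 5. Proof of the Main Theorem

We keep the assumptions of Section 4. Let $\widetilde L\subset V$ be the inverse image of $(V/L)^G$. Rational torsion is killed by $I$. So Theorem 2.2 and Lemma 4.3(3) show that $\widetilde L/L$ is the $\mathfrak m$-part of the cuspidal divisor group. Therefore
$$\mathrm{Ta}(J^{\rm new}/\overline{\mathcal C})_{\mathfrak m}=\mathrm{pr}\,\widetilde L,\qquad\overline{\mathcal C}_{\mathfrak m}=\mathrm{pr}\,\widetilde L/\mathrm{pr}\,L.$$
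Write $\Lambda\sim\Lambda'$ if $\Lambda'=x\Lambda$ for some $x\in(E^{\rm new})^\times$. Write $J(F)_{\mathfrak m}$ for the $\mathfrak m$-part of $J(F)_\ell$. We treat the three Eisenstein signs and then the non-Eisenstein ideals.

**Proposition 5.1.** *If $\mathfrak m$ is Eisenstein of sign $(1,-1)$, then*
$$M\sim\mathrm{pr}\,\widetilde L,\qquad J(F)_{\mathfrak m}=0,\qquad\overline{\mathcal C}_{\mathfrak m}\cong\mathbb Z_\ell/(|\mathfrak q|+1).$$
*Moreover, $E^{\rm old}=0$.*

*Proof.* Lemma 4.3(2) at $\mathfrak q$ gives $a\in BC=B=(b,a^2)$. By Nakayama's lemma, $I=B=bH$. Irreducibility gives $b\in E^\times$, so $E^{\rm old}=0$ and $H=R$.

Since $aL^-\subset L^+$, formula (4.3) gives $\Phi_{\mathfrak q}(L)=L^-/H$. This group vanishes by Proposition 3.2(1), because $W_{\mathfrak p}=-1$. Thus $L=(R,R)$ and $Y=Y'=R$. Lemma 4.2 gives $\widetilde L=(R,b^{-1}R)$. Hence $\overline{\mathcal C}_{\mathfrak m}\cong H/I\cong\mathbb Z_\ell/(|\mathfrak q|+1)$ by (2.2).

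Proposition 3.2(2) and Lemma 4.3(1) give $M^-\cong R$ and $M^+=bM^-$. So $M\sim(R,b^{-1}R)$, and $J(F)_{\mathfrak m}=0$ by Lemma 4.2. ∎

**Proposition 5.2.** *If $\mathfrak m$ is Eisenstein of sign $(-1,1)$, then*
$$M\sim\mathrm{pr}\,\widetilde L,\qquad J(F)_{\mathfrak m}=0,\qquad\overline{\mathcal C}_{\mathfrak m}\cong\mathbb Z_\ell/(|\mathfrak p|+1).$$

*Proof.* Here $L^-$ is an ideal of $H$ containing $c$ and $a^2$. Put $D=H/L^-$, a finite module. By (4.4), $\Phi_{\mathfrak q}(L)=D[a]/aD$. By Proposition 3.2(1) and Lemma 4.3(3), this group has order $n_\varepsilon$. Since $D/aD$ is a quotient of $H/I$,
$$n_\varepsilon=\frac{\#D[a]}{\#aD}=\frac{\#(D/aD)}{\#aD}\le\frac{n_\varepsilon}{\#aD}.$$
So $aD=0$ and $D=H/I$; that is, $L=(H,I)$. It follows that $Y=I$, $Y'=H$ and $\widetilde L=(H,H)$.

Since $W_{\mathfrak q}=-1$, we have $\Phi_{\mathfrak p}(L)=0$. By Lemma 4.3(2), this says that
$$Y^{\rm new}=I\cap cE=cH=cR.$$
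Proposition 3.2(2) now gives $M^+\cong R$ and $M^-/cM^+\cong R/cR$. Scale $M$ so that $M^+=R$. Then $M^-\subset R$, and comparing orders gives $M^-=R$. Thus $M\sim(R,R)=\mathrm{pr}\,\widetilde L$. Since $B=H$, Lemma 4.2 gives $J(F)_{\mathfrak m}=0$.

Finally, $\overline{\mathcal C}_{\mathfrak m}=R/IR$ is a quotient of $\mathbb Z_\ell$. In $R$ we have $\operatorname{tr}\rho(\varphi_{\mathfrak p})=-(|\mathfrak p|+1)$, so $2(|\mathfrak p|+1)\in IR$. On the other hand, by Proposition 3.2(3), the degree map induces a surjection
$$\Phi_{\mathfrak p}(M)/I\Phi_{\mathfrak p}(M)\to\mathbb Z_\ell/(|\mathfrak p|+1).$$
The source is an $R/IR$-module. Hence $R/IR\cong\mathbb Z_\ell/(|\mathfrak p|+1)$. ∎

**Proposition 5.3.** *If $\mathfrak m$ is Eisenstein of sign $(1,1)$, then*
$$M\sim\mathrm{pr}\,\widetilde L,\qquad J(F)_{\mathfrak m}\cong\big((A/\mathfrak q)^\times/\langle\mathfrak p\rangle\big)_\ell,\qquad\overline{\mathcal C}_{\mathfrak m}=0.$$

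*Proof.* Here $n=n_\varepsilon>1$ is the $\ell$-part of $|\mathfrak q|-1$. Let $H'$ be the image of $H$ in $E^{\rm old}$. In $H'$ we have $b=0$, so $IH'=aH'$.

*Step 1: level $\mathfrak q$.* Let $X$ be the localization of $\mathbb Z_\ell[\mathcal V]^0$ at the ideal generated by $\ell$ and the $T_{\mathfrak r}-|\mathfrak r|-1$. By the last assertion of Proposition 5.1, every newform of level $\mathfrak q$ occurring in $X$ has $\varepsilon_{\mathfrak q}=1$. So $X$ is an $H'$-module, and $X\otimes\mathbb Q$ is free of rank one over $E^{\rm old}$.

Apply Lemma 3.1 to the degree map on $\mathbb Z_\ell[\mathcal V]$. It shows that $X^\vee/X$ is cyclic of order $n$ and killed by $I$. Together with (2.2), this gives $H'/aH'\cong\mathbb Z/n$.

The index of $a\Lambda$ in $\Lambda$ is the same for all $H'$-lattices $\Lambda\subset E^{\rm old}$. So $aX^\vee\subset X$ has index $n$ in $X^\vee$, and hence equals $X$. Thus $X^\vee/aX^\vee$ is cyclic, and Nakayama's lemma gives
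$$X^\vee\cong H',\qquad X=aX^\vee. \tag{5.1}$$

*Step 2: $H/bH=H'$.* Since $H/(a,b)\cong\mathbb Z/n$, the map $\mathbb Z_\ell[[z]]\to H/bH$ sending $z$ to $a$ is surjective. Let $\mathfrak K$ be its kernel. The ring $H'$ is finite and free over $\mathbb Z_\ell$. So the kernel of $\mathbb Z_\ell[[z]]\to H'$ is generated by the minimal polynomial $f$ of $a$, and $\mathfrak K\subset(f)$.

Reducing modulo $z$, we see that the constant terms of $\mathfrak K$ and those of $(f)$ both form the ideal $n\mathbb Z_\ell$. Hence $\mathfrak K$ contains an element $fu$ with $u(0)$ a unit. Therefore $\mathfrak K=(f)$, which means that
$$H\cap E^{\rm new}=bH=bR. \tag{5.2}$$

*Step 3: the lattices.* Since $W_{\mathfrak q}=-1$, we have $\Phi_{\mathfrak p}(L)=0$. By Lemma 4.3(1) and (5.2), $bL^-=bR$. So $\mathrm{pr}\,L^-=R$ and $\mathrm{pr}\,L=(R,R)$. If $y\in\widetilde L^-$, then $by\in H\cap E^{\rm new}=bR$, so $\mathrm{pr}(y)\in R$. Thus $\mathrm{pr}\,\widetilde L=(R,R)$ and $\overline{\mathcal C}_{\mathfrak m}=0$.

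The Weil pairing between the two axes of $V$ has the form $\operatorname{Tr}_{E/\mathbb Q_\ell}(\kappa xy)$ with $\kappa\in E^\times$. This is a symmetric form on $E$ for which $H$ and $L^-$ are dual lattices. Inside $E^{\rm new}$, the dual of $\mathrm{pr}\,H$ is $L^-\cap E^{\rm new}$, and the dual of $\mathrm{pr}\,L^-$ is $H\cap E^{\rm new}$. Both projections equal $R$. Writing $*$ for the dual lattice in $E^{\rm new}$, we obtain
$$R^*=L^-\cap E^{\rm new}=H\cap E^{\rm new}=bR. \tag{5.3}$$

By (4.3), $H\subset Y\subset Y'\subset L^-$. Hence $Y^{\rm new}=bR$ and $\mathrm{pr}\,Y'=R$. Proposition 3.2(2) gives $M^-\cong R$ and
$$\Phi_{\mathfrak p}(M)=M^+/bM^-\cong R/bR. \tag{5.4}$$
Scale $M$ so that $M^-=R$. Then $M^+\subset R$, and comparing orders gives $M^+=R$. So $M\sim(R,R)$.

*Step 4: the torsion.* By Lemma 4.2 and (5.3),
$$J(F)_{\mathfrak m}\cong\{y\in E^{\rm new}:Iy\subset R\}/R\cong(IR)^*/R^*.$$
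This is the Pontryagin dual of $R/IR$. Put $\eta=T_{\mathfrak p}-|\mathfrak p|-1$, acting on $X$. It lies in $H'$, because $T_{\mathfrak p}=\operatorname{tr}\rho(\varphi_{\mathfrak p})$ on $E^{\rm old}$. Proposition 3.2(3) and (5.1) give
$$\Phi_{\mathfrak p}(M)\cong X/\eta X^\vee\cong aH'/\eta H'.$$
Here the sign $(1,-1)$ contributes nothing, by the proof of Proposition 5.1. Reducing (5.4) modulo $I$, we find
$$R/IR\cong aH'/(a^2,\eta)H'.$$

The image of $BC$ in $H'$ is $a^2H'$. So $\psi=\rho_{11}\chi^{-1}$ defines a character
$$\psi:G\to(1+aH')/(1+a^2H')\cong aH'/a^2H'\cong\mathbb Z/n.$$
It is unramified outside $\mathfrak q$, and by (c) it is trivial on the decomposition group at $\infty$. It is surjective, because $\psi(\sigma_{\mathfrak q})=1+a$. By class field theory, $\psi$ factors through $(A/\mathfrak q)^\times/\mathbb F_q^\times$, with $\varphi_{\mathfrak p}$ corresponding to $\mathfrak p$. Comparing orders, we see that $\psi-1$ identifies $(A/\mathfrak q)^\times\otimes\mathbb Z_\ell$ with $aH'/a^2H'$.

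Finally, $\rho_{22}\equiv\psi^{-1}\pmod{a^2}$, so
$$\eta\equiv(|\mathfrak p|-1)(\psi(\varphi_{\mathfrak p})-1)\pmod{a^2}.$$
Since $|\mathfrak p|-1$ is a unit, $R/IR\cong((A/\mathfrak q)^\times/\langle\mathfrak p\rangle)_\ell$. ∎

**Proposition 5.4.** *Let $\mathfrak m$ be non-Eisenstein. If the decomposition group at $\mathfrak q$ does not act on $L/\mathfrak mL$ by scalars, then $M\sim\mathrm{pr}\,\widetilde L$. This hypothesis always holds if $\deg\mathfrak p\le2$.*

*Proof.* By Lemma 4.1, $BC=H$. As $H$ is local, we can rescale so that $B=C=H$. Then $\rho$ takes values in $\mathrm{GL}_2(H)$, and its reduction $\bar\rho$ is irreducible. Every stable lattice has $\Lambda^+=\Lambda^-$, and $\widetilde L=L=(H,H)$. For the first assertion we may assume that $R\neq0$.

Suppose that $\bar\rho$ is not scalar on the decomposition group at $v\in\{\mathfrak p,\mathfrak q\}$. Then one of $N_v$ and $\rho(\varphi_v)-\varepsilon_v$ is non-zero modulo $\mathfrak m$. By (2.1) and $N_v^2=0$, the columns of both matrices are killed by $N_v$. So $N_v$ kills a basis vector of $H^2$. In a suitable basis of $H^2$, we therefore have
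$$N_v=\begin{pmatrix}0&\nu_v\\0&0\end{pmatrix},\qquad X_v(\Lambda)\cong\nu_v\Lambda^+.$$

This applies at $\mathfrak p$, since $\bar\rho(\varphi_{\mathfrak p})$ has the distinct eigenvalues $\varepsilon_{\mathfrak p}$ and $\varepsilon_{\mathfrak p}|\mathfrak p|$. Thus $M^+\cong X_{\mathfrak p}(M)\cong Y^{\rm new}$.

It applies at $\mathfrak q$ by hypothesis, so $Y$ is a cyclic $H$-module. By Proposition 3.2(1), $Y'=Y$. Hence $(M^+)^\vee\cong\mathrm{pr}\,Y'\cong R$. By (4.1), $M^+=M^-\cong R$, and so $M\sim(R,R)$.

Now suppose that $\deg\mathfrak p\le2$ and that $\bar\rho$ is unramified at $\mathfrak q$. Then $\bar\rho$ is tame, with at most three geometric branch points. By [SGA1, Exposé XIII], $\bar\rho(G^{\rm geo})$ is generated by unipotent matrices $u_1,u_2,u_3$, possibly trivial, with $u_1u_2u_3=1$. From $\operatorname{tr}(u_1u_2)=2$ we get
$$\operatorname{tr}\big((u_1-1)(u_2-1)\big)=0.$$
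The nilpotent matrices $u_1-1$ and $u_2-1$ are therefore linearly dependent, so $G^{\rm geo}$ fixes a non-zero vector. Its fixed space is $G$-stable, and hence is the whole space. Then $\bar\rho(G)$ is generated by the diagonal matrix $\bar\rho(\varphi_\infty)$, contrary to irreducibility. So $\bar\rho(\sigma_{\mathfrak q})$ is a non-trivial unipotent matrix, and in particular is not scalar. ∎

*Proof of Theorem 1.2.* For (1), we may assume by symmetry that $\ell\nmid|\mathfrak p|-1$. Then $(A/\mathfrak p)^\times$ has trivial $\ell$-part. The groups $J(F)_\ell$ and $\overline{\mathcal C}_\ell$ are supported at Eisenstein ideals, so they are the sums of the groups found in Propositions 5.1–5.3. If one of the three signs does not occur, then $n_\varepsilon=1$, and the groups stated for that sign are trivial. This proves (1).

For (2), every prime $\ell\mid N$ satisfies $\ell\nmid|\mathfrak p|-1$, because $|\mathfrak p|-1$ divides $q^2-1$. Let $\mathbf E\subset\operatorname{End}_F(J^{\rm new})\otimes\mathbb Q$ be the $\mathbb Q$-algebra generated by the Hecke operators. It is a product of number fields. By Propositions 5.1–5.4, for each $\ell\mid N$ there is $x_\ell\in(\mathbf E\otimes\mathbb Q_\ell)^\times$ such that
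$$x_\ell\,\mathrm{Ta}(J^{\rm new}/\overline{\mathcal C})=\mathrm{Ta}(J).$$
This is an open condition on $x_\ell$. By weak approximation, one element $x\in\mathbf E^\times$ satisfies it for all $\ell\mid N$.

Then $\pi_0\circ x$ induces a Hecke-equivariant quasi-isogeny $J^{\rm new}/\overline{\mathcal C}\to J$ over $F$. It is an isomorphism on $\ell$-adic Tate modules for every $\ell\mid N$. Multiplying it by a suitable integer prime to $N$ gives an isogeny of degree prime to $N$. ∎

**Remark 5.5.** In each of Propositions 5.1–5.4, both $M^+$ and $M^-$ are free of rank one over $R$. By (4.1), $R\cong R^\vee$. This is the Gorenstein property asserted in Remark 1.3.
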